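# A short proof of Morrow's theorem on $K_2$ of localised regular local rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morrow proved that the Steinberg presentation of $K_2$ of a regular local ring remains valid after inverting finitely many elements, provided every subset of them generates an ideal with regular quotient. We deduce this from the classical local case, Quillen's localisation sequence and one elementary lemma. The proof uses no Dennis–Stein symbols, no stability conditions and no co-Cartesian square. It needs the regularity hypothesis only for subsets of at most three elements.

## 1. Introduction

For a commutative ring $R$, put
$$K_2^M(R)=(R^\times\otimes_{\mathbb Z}R^\times)\big/\langle\, a\otimes(1-a) : a,\,1-a\in R^\times\rangle ,$$
and write $\{a,b\}$ for the class of $a\otimes b$. No further relation is imposed. Steinberg symbols define a natural homomorphism
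$$\sigma_R\colon K_2^M(R)\to K_2(R).$$

### Known results

Matsumoto proved that $\sigma$ is bijective for fields. For a local ring $A$, the map $\sigma_A$ is surjective by work of Stein [St]. It is bijective if the residue field has more than five elements, by van der Kallen [K2, Theorem 8.4], who built on work of Dennis, Stein, Maazen and Stienstra. Morrow extended this as follows.

**Theorem A** (Morrow [Mo, Theorem 1.1]). *Let $A$ be a regular local ring whose residue field has more than five elements. Let $t_1,\dots,t_n\in A$ be irreducible elements such that the quotient of $A$ by the ideal generated by any subset of them is regular. Then*
$$K_2^M(A_{t_1\cdots t_n})\to K_2(A_{t_1\cdots t_n})$$
*is an isomorphism.*

To my knowledge, Morrow's is the only proof in the literature.

### What is new

We give a simpler proof of Theorem A, which yields a stronger statement with no extra work.

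Let $(A,\mathfrak m)$ be a regular local ring and $T\subset\mathfrak m\setminus\{0\}$ a finite set. Let $A_T$ be the ring obtained by inverting the elements of $T$. Call $T$ **$r$-regular** if $A/(S)$ is regular for every $S\subseteq T$ with $|S|\le r$.

**Theorem B.** *Let $A$ be a regular local ring, with any residue field.*

1. *If $T$ is $1$-regular, then $K_1(A_T)=A_T^\times$.*
2. *If $T$ is $2$-regular, then $\sigma_{A_T}$ is surjective.*
3. *If $T$ is $3$-regular, then $\ker\sigma_{A_T}$ is the image of $\ker\sigma_A$.*

**Theorem B implies Theorem A.** The set $\{t_1,\dots,t_n\}$ is $3$-regular, and $\ker\sigma_A=0$ by van der Kallen's theorem. This is the only use of the size of the residue field.

Part (1) is [Mo, Corollary 2.4], and is reproved here. Parts (2) and (3) go beyond [Mo]. For example, the set $\{x,\,y,\,z,\,x+y+z+w^2\}\subset k[[x,y,z,w]]$ is $3$-regular, but it does not satisfy the hypothesis of Theorem A.

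### Comparison with Morrow's proof

Both proofs invert one element $t$ at a time, passing from a ring $B$ to $B[1/t]$, and both use Quillen's localisation sequence.

Morrow determines $K_2^M(B[1/t])$ completely before comparing it with $K_2$. He introduces weak $5$-fold stability to prove skew-symmetry, constructs a homomorphism $\rho_t$ from Dennis–Stein symbols, and checks it against the Steinberg relation in four cases. This gives a co-Cartesian square, and from it a short exact sequence of Milnor $K$-groups.

All of these steps can be omitted. We never construct a homomorphism out of $K_2^M(B[1/t])$, and we never need to prove that $K_2^M(B)$ injects into it. It suffices to bound the cokernel from above, which is the lemma of §3. That lemma includes Morrow's generation statement (A3), for which a direct factorisation replaces his separate induction [Mo, Lemma 4.7].

Several ideas are borrowed. Working modulo the symbols of the previous stage follows the Milnor–Tate computation for a rational function field [Mi, §2]. The factor $1-t$ at the end of §3 goes back to Dennis and Stein [DS]. The observation there that $c$ is a unit also occurs in Morrow's proof. Obtaining injectivity by lifting classes from $B/tB$ is the argument of [K1], used also in [Mo].

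## 2. Standard facts

Besides van der Kallen's theorem, which is the case $n=0$ of Theorem A, we use the following facts. We write $[u]\in K_1$ for the class of a unit $u$. The map $u\mapsto[u]$ is injective, because the determinant splits it.

**(F1) Local rings.** If $A$ is local, then $K_0(A)=\mathbb Z$, $K_1(A)=A^\times$, and $\sigma_A$ is surjective. See [St] and [W, §§II.2, III.1, III.5].

**(F2) Localisations of a regular local ring $A$.** The group $K_0(A_T)$ is generated by $1$. Indeed, $K_0=G_0$ for regular rings, and every finitely generated $A_T$-module comes from a finitely generated $A$-module.

Regular local rings are domains. So if $T$ is $1$-regular, its elements are prime, and therefore $A_T^\times$ is generated by $A^\times$ and $T$.

**(F3) The localisation sequence.** See [Q, §5] and [W, V.6.1]. Let $B$ be a regular Noetherian domain and $t\in B$ a prime element such that $C=B/tB$ is regular. Put $R=B[1/t]$. There is an exact sequence of $K_*(B)$-modules
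$$\cdots\to K_{q+1}(B)\to K_{q+1}(R)\xrightarrow{\ \partial\ }K_q(C)\to K_q(B)\to K_q(R)\to\cdots$$
with $\partial[t]=1$. Writing a bar for reduction modulo $t$, we therefore have
$$\partial([t]\cdot x)=\bar x\qquad\text{for all }x\in K_q(B).\tag{$*$}$$
Also $\sigma_R\{a,b\}=[a]\cdot[b]$. Other conventions change these formulas by a universal sign, which does not affect the argument.

## 3. A lemma on symbols

The following notation is used in §§3–5. Let $T$ be nonempty and $1$-regular. Discarding redundant elements does not change $A_T$, so we assume that no two elements of $T$ are associates. Fix $t\in T$ and put
$$T'=T\setminus\{t\},\qquad B=A_{T'},\qquad R=B[1/t]=A_T,\qquad \bar A=A/tA .$$
The ring $\bar A$ is regular local, the image $\overline{T'}$ of $T'$ in $\bar A$ consists of nonzero nonunits, and
$$C:=B/tB=\bar A_{\overline{T'}}.$$
If $T$ is $r$-regular, then $T'$ is $r$-regular in $A$, and $\overline{T'}$ is $(r-1)$-regular in $\bar A$.

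**Lemma.** *Let $H$ be the image of $K_2^M(B)$ in $K_2^M(R)$.*

(a) *Every element of $K_2^M(R)$ is congruent modulo $H$ to $\{t,u\}$ for some $u\in B^\times$.*

(b) *Suppose $T$ is $2$-regular. If $u\in B^\times$ and $\bar u=1$ in $C$, then $\{t,u\}\in H$.*

*Proof of (a).* If $x\in\mathfrak m\cap R^\times$, then $1-x$ is a unit. The usual identity $-x=(1-x)/(1-x^{-1})$ gives
$$\{x,-x\}=\{x,1-x\}+\{x^{-1},1-x^{-1}\}=0 .$$
Take $x=t$, and then $x=at$ with $a\in A^\times\cup T'$. Expanding gives
$$\{t,t\}=\{t,-1\},\qquad \{a,t\}+\{t,a\}=-\{a,-a\}\in H .$$
The group $R^\times$ is generated by $t$ and these elements $a$. By bilinearity, the homomorphism $B^\times\to K_2^M(R)/H$, $u\mapsto\{t,u\}$, is therefore onto.

*Proof of (b).* Call $v\in B^\times$ *basic* if $v=1-bt$ with $b\in B^\times$. Then $\bar v=1$, and the Steinberg relation $\{bt,v\}=0$ gives
$$\{t,v\}=-\{b,v\}\in H .$$
So it suffices to show that $u$ lies in the group generated by the basic units. Write
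$$u=u_0\prod_{s\in T'}s^{e_s},\qquad u_0\in A^\times,\quad e_s\in\mathbb Z .$$

Suppose that distinct $s,s'\in T'$ occur with nonzero exponents and become associates in $\bar A$. Then
$$s-ws'=ct\qquad\text{for some }w\in A^\times,\ c\in A .$$
In the domain $A/s'A$, the element $s$ is prime, by $2$-regularity. It equals $ct$ there, and $t$ is a nonunit. So $c$ is a unit in $A/s'A$, hence in the local ring $A$. Thus
$$ws'/s=1-(c/s)\,t$$
is basic. Multiplying $u$ by a power of it eliminates $s'$ and introduces no new element of $T'$.

Repeating this, we may assume that the elements $s$ occurring in $u$ become pairwise non-associate in $\bar A$. They are prime in $\bar A$, again by $2$-regularity, so $\bar u=1$ forces all exponents to vanish. Hence $u=1-at$ with $a\in A$. If $a$ is a unit, then $u$ is basic. If $a\in\mathfrak m$, then
$$u=\frac{1-(1+a-at)\,t}{1-t}$$
is a quotient of two basic units. ∎

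## 4. Proof of Theorem B

We prove the three statements together, for all $A$, by induction on $|T|$. The case $T=\emptyset$ follows from (F1). Otherwise use the notation of §3. The induction hypothesis applies to $(A,T')$ and to $(\bar A,\overline{T'})$.

**Claim.** *If $q\in\{0,1,2\}$ and $T$ is $(q+1)$-regular, then $K_q(B)\to K_q(C)$ is onto.*

For $q=0$ this follows from (F2). For $q=1,2$ the set $\overline{T'}$ is $q$-regular. By induction, $K_q(C)$ is generated by units if $q=1$, and by symbols of units if $q=2$. Every unit of $C$ lifts to a unit of $B$, because $C^\times$ is generated by $\bar A^\times$ and $\overline{T'}$, and $A$ is local. This proves the claim.

Under the hypothesis of the claim, $(*)$ shows that $\partial$ maps $[t]\cdot K_q(B)$ onto $K_q(C)$. Exactness of the localisation sequence then gives:

* **(i)** $K_{q+1}(R)$ is generated by $[t]\cdot K_q(B)$ and the image of $K_{q+1}(B)$.
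* **(ii)** $K_q(B)\to K_q(R)$ is injective.

**Part (1).** By induction $K_1(B)=B^\times$. By (i) with $q=0$, the group $K_1(R)$ is generated by units, so $K_1(R)=R^\times$.

**Part (2).** By induction $K_2(B)$ is generated by symbols, and $K_1(B)=B^\times$. By (i) with $q=1$, the group $K_2(R)$ is generated by symbols.

**Part (3).** By naturality, $\ker\sigma_A$ maps into $\ker\sigma_R$. Conversely, let $\xi\in\ker\sigma_R$. By Lemma (a), $\xi\equiv\{t,u\}$ modulo $H$ for some $u\in B^\times$. Since $\partial\sigma_R$ kills $H$, formula $(*)$ gives
$$0=\partial\sigma_R(\xi)=[\bar u]\in K_1(C).$$
So $\bar u=1$, and Lemma (b) shows that $\xi$ is the image of some $\eta\in K_2^M(B)$.

The element $\sigma_B(\eta)$ vanishes in $K_2(R)$, so it is zero by (ii) with $q=2$. By induction $\eta$ comes from $\ker\sigma_A$, and hence so does $\xi$. ∎

This completes the proofs of Theorems A and B.

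## 5. Two remarks on the hypotheses

Neither remark is used above.

**Part (2) fails for $1$-regular sets.** Take $A=k[[x,y]]$, $t=x$ and $T'=\{x+y^2\}$, so that $C=k((y))$. The group $K_1(B)=B^\times$ injects into $K_1(R)$, so $\partial\colon K_2(R)\to C^\times$ is onto. By Lemma (a) and $(*)$, the image of $\partial\sigma_R$ is the image of $B^\times$ in $C^\times$. All elements of that image have even $y$-adic valuation. Hence $\sigma_R$ is not surjective.

**Given Gersten injectivity, part (3) needs only $2$-regularity.** Let $F=\operatorname{Frac}A$, and let $T$ be $2$-regular. Suppose that $\xi\in K_2^M(R)$ vanishes in $K_2(F)$, and write $\xi\equiv\{t,u\}$ modulo $H$. The tame symbol at $t$ gives $\bar u=1$, so $\xi$ comes from $K_2^M(B)$ by Lemma (b). By induction, it comes from $K_2^M(A)$. If $K_2(A)\to K_2(F)$ is injective, then $\xi$ comes from $\ker\sigma_A$.

This injectivity holds when $A$ contains a field, by Quillen and Panin [P]. A recent preprint of Li [L] asserts it for all regular local rings, by much heavier methods. Theorems A and B depend on neither result.
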